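# Local Symmetry and the Cores of Structures Interpretable in Equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model-complete cores of structures interpretable in the pure set $(\mathbb N;=)$. Bodirsky, Bodor and Marimon conjectured that, up to interdefinability, these are exactly the members of *Lachlan's class*, the $\omega$-stable first-order reducts of finitely homogeneous structures. We prove the conjecture in a stronger form: every member of the class is a *retract* of a structure interpretable in equality, by one pair of maps that serves all of its definable relations. The proof replaces a global group action, which need not exist, by *local* isomorphisms between finite neighbourhoods. We show that these can be lifted coherently, using a fixed point on a Fraïssé limit with two linear orders. The same argument shows that every finite cover of a structure interpretable in the Rado graph, or in a Henson graph, is a retract of a structure interpretable in that graph. As an application, we characterize the constraint satisfaction problems that have a template interpretable in equality.

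## 1 Introduction

This paper concerns the structures that are first-order interpretable in $(\mathbb N;=)$. They are the basic objects of computation with atoms [7], and they form a natural class of templates for constraint satisfaction problems (CSPs) [14]. The study of a CSP usually begins by replacing its template with the *model-complete core*, a canonical structure with the same CSP. One therefore needs to know which structures appear as cores.

Bodirsky and Bodor [4] asked whether the class of structures interpretable in equality is closed under taking cores. Bodirsky, Bodor and Marimon [5] showed that it is not. They also showed that all these cores lie in *Lachlan's class*, which consists of the $\omega$-stable first-order reducts of homogeneous structures in finite relational signatures. They proposed that this is the exact answer.

**Conjecture** ([5]). *A structure is in Lachlan's class if and only if it is interdefinable with the model-complete core of a structure interpretable in $(\mathbb N;=)$.*

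The best result we know towards the conjecture is also in [5]. Confirming a conjecture of Walsberg, it says that every member $M$ of the class is *trace definable* in equality: $M$ injects into a power of the pure set so that each of its definable relations is the restriction of a relation definable there. A trace definition says nothing about tuples outside the image of $M$. The conjecture asks for a homomorphism back to $M$, which constrains all tuples.

We prove the conjecture (Theorem 6.1). The obstacle is that the symmetric group acts on every structure interpretable in equality. In a member of Lachlan's class, each permutation of the underlying atoms can be lifted to an automorphism, but the lifts need not form an action.

Our way around this resembles the work of Cheng and Farzan on parameterized programs [8]. Their topologies have too few global symmetries, so they use isomorphisms between finite *neighbourhoods*. They generate a proof from finitely many small neighbourhoods by closing under these local isomorphisms, and they replace a family of finite topologies by its Fraïssé limit. We generate a structure in the same manner:

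- We take copies of finitely many small neighbourhoods of $M$, one for each way of placing them on the atoms.
- We take the facts that hold in $M$ and close them under local isomorphisms of atoms.

The resulting structure $N$ is interpretable in equality by construction. The difficulty is *soundness*, meaning that $N$ maps back to $M$.

In [8], a local isomorphism transports data in exactly one way. Here it has several lifts, and arbitrary choices are inconsistent. Our main technical result (Lemma 4.3) makes the choices consistent to the extent that soundness requires. It does so on the limit of all neighbourhoods equipped with two linear orders, which record the positions of the atoms before and after a local isomorphism.

This argument does not use stability, and it works over other atoms, such as the Rado graph (Theorem 4.4 and Corollary 4.5). Section 5 supplies the neighbourhoods for Lachlan's class by classical stability theory. Section 6 combines the two parts and draws the consequences for CSPs. All proofs are in Appendix A.

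## 2 An Example Without a Global Action

We illustrate the obstacle on a small finite cover, in the spirit of the counterexample in [5]. Let $M$ have the elements of $\mathbb Q$ together with all triples $(a,b,i)$, where $a<b$ and $i\in\mathbb Z_4$. It has two binary relations:

- The first links $(a,b,i)$ to $(a,b,i+1)$.
- The second links $(a,b,i)$ to $a$ when $i$ is even, and to $b$ when $i$ is odd.

Thus every unordered pair carries a directed 4-cycle whose vertices point alternately to its two members.

Every permutation $\pi$ of $\mathbb Q$ lifts to an automorphism. Send $(a,b,i)$ to $(\pi a,\pi b,i)$ if $\pi a<\pi b$, and to $(\pi b,\pi a,i+1)$ otherwise. However, any lift of the transposition of $a$ and $b$ rotates their cycle by an odd step, so it is not an involution. Hence no choice of lifts is an action of the symmetric group.

Now define $N$ in the same way, but allow all $a\ne b$. Then $N$ is interpretable in equality and has two cycles over each pair. It retracts onto $M$ by sending $(a,b,i)$ to $(b,a,i+1)$ whenever $a>b$. The structure $N$ never says how its two cycles are glued. That choice belongs to the retraction, which is free to use the order.

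In general, the relations of $M$ tie together the fibres over different tuples, and there may be several nested levels of fibres. Corrections like the "$+1$" above can then no longer be chosen independently.

## 3 Background

Structures are countable and relational, and signatures may be infinite. A structure is *finitely homogeneous* if it is homogeneous in a finite signature. *Reduct* means first-order reduct.

We call $M$ a *retract* of $N$ if there are homomorphisms $\iota:M\to N$ and $\rho:N\to M$ with $\rho\iota=\mathrm{id}$. An $\omega$-categorical structure is a *model-complete core* if its automorphisms are dense in its endomorphisms. Every $\omega$-categorical structure is homomorphically equivalent to a model-complete core, which is unique up to isomorphism [2]. If $M$ is $\omega$-categorical, its expansion $M^*$ by all definable relations is a model-complete core.

**Stability.** For $\omega$-categorical $M$, we work in $M^{eq}$ and write $G=\mathrm{Aut}(M)$. We write $G_P$ for the pointwise stabilizer of $P$, and call tuples in one $G_P$-orbit *conjugate over $P$*. For finite $P$, a subset of a sort is $P$-definable exactly when it is $G_P$-invariant, and $\mathrm{acl}(P)$ meets each sort in a finite set. Morley rank is denoted by $\mathrm{RM}$.

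A $C$-definable set is *strictly minimal* if it is strongly minimal and has no nontrivial $C$-definable equivalence relation. An infinite set is *indiscernible over $C$* if any two equally long tuples of distinct elements of it are conjugate over $C$.

**Fact 3.1** ([9, Theorems 2.1 and 4.1]; see also [20, Chapter 2]). *Let $M$ be $\omega$-categorical and $\omega$-stable, and let $C\subseteq M^{eq}$ be finite.*

1. *If $a\notin\mathrm{acl}(C)$, then some $b\in\mathrm{acl}(Ca)$ has $\mathrm{RM}(b/C)=1$.*
2. *A strictly minimal $C$-definable set is indiscernible over $C$, or its geometry is affine or projective over a finite field.*

We call an $\omega$-categorical $\omega$-stable structure *disintegrated* if only the first alternative in (2) occurs. The other geometries interpret infinite groups, and no finitely homogeneous structure does so, even with parameters [16]. Hence **every member of Lachlan's class is disintegrated.**

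**Fixed points.** A topological group is *extremely amenable* if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.

**Fact 3.2.**

1. *The automorphism group of the Fraïssé limit of a Ramsey class of finite linearly ordered structures is extremely amenable [12]. So is the pointwise stabilizer of any finite set in this group [6].*
2. *The free superposition of two Ramsey classes with strong amalgamation, in disjoint finite relational signatures, is Ramsey [3].*

## 4 Retractions from Local Symmetry

We first describe the atoms and neighbourhoods to which the construction applies. We then state the coherence lemma and define the retraction.

### 4.1 Neighbourhood Systems

**Definition 4.1** (Order-Ramsey Atoms). An infinite finitely homogeneous structure $\mathbb A$ is *order-Ramsey* if its age has strong amalgamation and the class of all linear orderings of members of its age is Ramsey.

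The pure set is order-Ramsey by Ramsey's theorem. So are the Rado graph, the Henson graphs and the random hypergraphs, by the Nešetřil–Rödl theorem [18].

Fix such an $\mathbb A$. Let $(\mathbb A,<,\prec)$ be the Fraïssé limit of the members of its age equipped with two arbitrary linear orders. By strong amalgamation, its reduct without orders is a copy of $\mathbb A$. Likewise, $(\mathbb A,<)$ and $(\mathbb A,\prec)$ are both Fraïssé limits of the class with one order. By Fact 3.2, the groups
$$H=\mathrm{Aut}(\mathbb A,<)\qquad\text{and}\qquad H'=\mathrm{Aut}(\mathbb A,<,\prec)$$
are extremely amenable.

A *local isomorphism* is an embedding $w:S\to\mathbb A$ of a finite substructure $S\subseteq\mathbb A$. It need not respect either order. It is *increasing* if it preserves $<$.

**Definition 4.2** (Neighbourhood System). A *neighbourhood system* for a structure $M$ over $\mathbb A$ assigns a finite set $M[S]\subseteq M$ to every finite $S\subseteq\mathbb A$, so that:

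- **(N1)** If $S\subseteq T$, then $M[S]\subseteq M[T]$.
- **(N2)** For some $d\geq1$, every element of $M$ lies in some $M[S]$ with $|S|=d$.
- **(N3)** Every $\pi\in\mathrm{Aut}(\mathbb A)$ has a *lift*, that is, some $g\in\mathrm{Aut}(M)$ with $g(M[S])=M[\pi S]$ for all $S$.

In Section 2, one takes $M[S]$ to be $S$ together with the cycles over pairs from $S$.

### 4.2 Coherent Lifts

That example shows that lifts of local isomorphisms cannot always respect all compositions. They can respect every composition in which the map applied first is increasing.

**Lemma 4.3** (Coherent Lifts). *Let $M$ have a neighbourhood system over an order-Ramsey structure $\mathbb A$. One can assign to each local isomorphism $w:S\to\mathbb A$ a bijection $\theta_w:M[S]\to M[wS]$ so that:*

1. *$\theta_w$ is the restriction of an automorphism of $M$.*
2. *$\theta_{wu}=\theta_w\theta_u$ whenever $u$ is increasing and its image lies in the domain of $w$.*

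The proof takes two fixed points. The first makes the lifts of $H$ into an action. The second chooses a lift of a single automorphism $\pi$, which carries $<$ to $\prec$, so that this lift is compatible with $H'$. Up to increasing maps, every local isomorphism occurs inside $\pi$, so this one choice settles all the others.

### 4.3 The Symmetric Closure

Choose representatives $S_1,\dots,S_p$ of the $d$-element subsets of $\mathbb A$ up to increasing local isomorphism. Put
$$N=\{(w,x): w:S_j\to\mathbb A\text{ is a local isomorphism and }x\in M[S_j],\text{ for some }j\le p\}.$$
The group $\mathrm{Aut}(\mathbb A)$ acts on $N$ by $\pi(w,x)=(\pi w,x)$. Define $\rho:N\to M$ by $\rho(w,x)=\theta_w(x)$, and call $(w,x)$ *increasing* if $w$ is.

For $R\subseteq M^r$, let $R^N$ be the set of tuples obtained by the rule
$$\frac{\nu_1,\dots,\nu_r\in N\text{ are increasing}\qquad(\rho\nu_1,\dots,\rho\nu_r)\in R\qquad\pi\in\mathrm{Aut}(\mathbb A)}{(\pi\nu_1,\dots,\pi\nu_r)\in R^N}.\tag{Sym}$$
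Only the restriction of $\pi$ to finitely many atoms matters, so the rule closes under local isomorphisms. The next theorem says that it is sound.

**Theorem 4.4** (Retraction). *Let $M$ have a neighbourhood system over an order-Ramsey structure $\mathbb A$. There is a map $\iota:M\to N$ with $\rho\iota=\mathrm{id}$ such that, for every $\mathrm{Aut}(M)$-invariant relation $R$,*
$$\iota(R)\subseteq R^N\qquad\text{and}\qquad\rho(R^N)\subseteq R.$$
*The set $N$, with all the relations $R^N$, is interpretable in $\mathbb A$. In particular, $M$ is a retract of a structure interpretable in $\mathbb A$.*

Call $M$ a *finite cover* of $B$ if there is a surjection $q:M\to B$ with finite fibres such that each $\alpha\in\mathrm{Aut}(B)$ satisfies $\alpha q=qg$ for some $g\in\mathrm{Aut}(M)$.

**Corollary 4.5** (Finite Covers). *If $\mathbb A$ is order-Ramsey, every finite cover of a structure interpretable in $\mathbb A$ is a retract of a structure interpretable in $\mathbb A$.*

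## 5 Neighbourhood Systems for Lachlan's Class

A disintegrated structure is built in finitely many levels, each a family of independent indiscernible sets. This analysis is classical [9, 11, 15]. We prove the precise form that we need.

**Lemma 5.1** (Levels). *Let $M$ be disintegrated and put $K_0=\mathrm{acl}(\varnothing)$. There are $G$-orbits $X_1,\dots,X_m\subseteq M^{eq}$, each with a $G$-invariant partition into infinite sets called fibres, for which the following hold, where $K_i=\mathrm{acl}(K_{i-1}\cup X_i)$.*

1. *$X_i$ is disjoint from $K_{i-1}$, and the canonical parameter of each of its fibres lies in $K_{i-1}$.*
2. *If two tuples of distinct elements of $X_i$ lie coordinatewise in the same fibres, then they are conjugate over every finite subset of $K_{i-1}$.*
3. *$M\subseteq K_m$.*

We now identify every fibre, arbitrarily, with one fixed set of atoms. A permutation of the atoms then acts on all fibres at once, and condition (2) lets us extend it one level at a time.

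**Theorem 5.2.** *Every disintegrated structure has a neighbourhood system over $(\mathbb N;=)$.*

## 6 The Cores of Structures Interpretable in Equality

We can now state the main result. The equivalence of (1) and (5) is the conjecture of [5].

**Theorem 6.1** (Characterization of Cores). *For an $\omega$-categorical structure $M$, the following are equivalent.*

1. *$M$ is in Lachlan's class.*
2. *$M$ is disintegrated.*
3. *$M$ has a neighbourhood system over $(\mathbb N;=)$.*
4. *$M^*$ is a retract of a structure interpretable in $(\mathbb N;=)$.*
5. *$M$ is interdefinable with the model-complete core of a structure interpretable in $(\mathbb N;=)$.*

The new step is from (3) to (4). It also recovers the trace definability theorem of [5], because $\bar y\in R$ holds exactly when $\iota\bar y\in R^N$. By the counterexample in [5], "a retract of" cannot be improved to "isomorphic to".

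Theorem 4.4 preserves the signature, so it applies to CSPs. Recall that $\mathrm{CSP}(B)$ is the class of finite structures with a homomorphism to $B$.

**Corollary 6.2** (Templates in Equality). *Let $B$ be $\omega$-categorical with a finite signature. Then $\mathrm{CSP}(B)=\mathrm{CSP}(N)$ for some $N$ interpretable in $(\mathbb N;=)$ if and only if the model-complete core of $B$ is in Lachlan's class.*

Consequently, classifying the complexity of CSPs for Lachlan's class and for structures interpretable in equality are the same problem.

## 7 Related Work

**Local Symmetry.** Closing under isomorphisms of neighbourhoods, starting from a finite basis, and passing to a Fraïssé limit are ideas that also appear in Cheng and Farzan [8]. Their notion of symmetry builds on that of Namjoshi and Trefler [17]. In [8], the soundness of the symmetry rule rests on the program semantics being invariant under pullback. Lemma 4.3 constructs a substitute for that invariance.

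**Cores and Interpretations.** The closest work is [5]. Besides the conjecture, the counterexample and trace definability, it gives the implication from (5) to (1) in Theorem 6.1, which we use. That paper also asks whether the reducts of cores of structures interpretable in $(\mathbb Q;<)$ exhaust the reducts of binary finitely homogeneous NIP structures. We do not settle this second question.

**Stable Structures.** Coordinatization is due to Cherlin, Harrington and Lachlan [9]. The disintegrated case was analysed by Lachlan [15] and Hrushovski [11], and Lachlan showed that these structures are interpretable in $(\mathbb Q;<)$. Section 5 and the equivalence of (1) and (2) in Theorem 6.1 belong in substance to this work, and we claim no novelty for them. Onshuus and Simon [19] give a recent account of the gluing of indiscernible sets used in Lemma 5.1. Finite covers and their splitting are surveyed in [10], and non-split examples also appear in the work of Ahlbrandt and Ziegler [1].

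**Ramsey Methods.** Using extreme amenability to make a map canonical is the method of Bodirsky, Pinsker and Tsankov [6]. Klin, Kopczyński, Ochremiak and Toruńczyk [13] use it to find order-invariant solutions of locally finite CSPs. The first step of Lemma 4.3, which splits a compact extension of an extremely amenable group, is a standard argument of this kind. To our knowledge, the second step and its use to construct a retraction are new.

## A Proofs

Automorphism groups carry the topology of pointwise convergence. We use the open mapping theorem: a continuous surjective homomorphism between Polish groups is open.

### A.1 Proofs from Section 4

**Proof of Lemma 4.3.** Let $\Gamma\le\mathrm{Aut}(M)$ be the group of lifts of the identity. It is closed and preserves each finite set $M[S]$, so it has finite orbits and is compact. The lifts of any one automorphism of $\mathbb A$ form a coset of $\Gamma$.

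*Step 1: an action of $H$.* Let $L$ be the group of pairs $(h,g)$ such that $h\in H$ and $g$ is a lift of $h$. It is a closed subgroup of $H\times\mathrm{Aut}(M)$. By (N3), its projection to $H$ is onto, with kernel $\Gamma$. Hence $L/\Gamma\cong H$ as topological groups.

Let $\Omega$ be the compact space of all ways to choose a linear order on each $\Gamma$-orbit in $M$. Since $\Gamma$ is normal in $L$, the group $L$ permutes these orbits and acts continuously on $\Omega$. The action of $\Gamma$ on $\Omega$ is free, because finite linear orders are rigid.

The quotient $\Omega/\Gamma$ is compact Hausdorff, and $L/\Gamma$ acts continuously on it. By extreme amenability, some orbit $\Gamma\xi$ is fixed. The stabilizer $L_\xi$ is then a closed subgroup with $\Gamma L_\xi=L$ and $\Gamma\cap L_\xi=1$. It therefore projects isomorphically onto $H$. Inverting this projection gives a continuous homomorphism
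$$s:H\to\mathrm{Aut}(M)$$
such that each $s(h)$ is a lift of $h$.

For finite $S$, the pointwise stabilizer $H_S$ acts through $s$ on the finite set $M[S]$. As $H_S$ is extremely amenable, each orbit of this action is a point. Thus:
$$\text{if }h,h'\in H\text{ agree on }S,\text{ then }s(h)\text{ and }s(h')\text{ agree on }M[S].\tag{1}$$

*Step 2: one compatible lift.* Choose an isomorphism $\pi:(\mathbb A,<)\to(\mathbb A,\prec)$. Then $\pi\in\mathrm{Aut}(\mathbb A)$. For every $h\in H'$, both $h$ and $\pi^{-1}h\pi$ belong to $H$. The formula
$$h\cdot g=s(h)\,g\,s(\pi^{-1}h\pi)^{-1}$$
defines a continuous action of $H'$ on the nonempty compact set of lifts of $\pi$. Let $g$ be a fixed point. Then
$$s(h)\,g=g\,s(\pi^{-1}h\pi)\qquad\text{for all }h\in H'.\tag{2}$$

*Step 3: lifting all local isomorphisms.* Let $w:S\to\mathbb A$ be a local isomorphism. We claim that there are $h_1,h_2\in H$ with
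$$w=h_2\pi h_1\quad\text{on }S.\tag{3}$$
The limit $(\mathbb A,<,\prec)$ embeds $S$ with any two linear orders. So there is a local isomorphism $e:S\to\mathbb A$ such that, for $a,b\in S$,
$$ea\prec eb\iff a<b,\qquad\qquad ea<eb\iff wa<wb.\tag{4}$$
The local isomorphisms $\pi^{-1}e$ and $we^{-1}$ are increasing. By homogeneity they extend to $h_1,h_2\in H$, and these satisfy (3).

Define $\eta_w$ to be the restriction of $s(h_2)\,g\,s(h_1)$ to $M[S]$. It is a bijection onto $M[wS]$.

We check that $\eta_w$ does not depend on the factorization. Suppose that also $w=h_2'\pi h_1'$ on $S$. The restrictions of $\pi h_1$ and $\pi h_1'$ to $S$ both satisfy (4). By homogeneity of $(\mathbb A,<,\prec)$, some $h\in H'$ has $h\pi h_1=\pi h_1'$ on $S$. It follows that $(\pi^{-1}h\pi)h_1=h_1'$ on $S$, and that $h_2'h=h_2$ on $\pi h_1S$. On $M[S]$ we obtain
$$s(h_2')\,g\,s(h_1')=s(h_2')\,g\,s(\pi^{-1}h\pi)\,s(h_1)=s(h_2')\,s(h)\,g\,s(h_1)=s(h_2)\,g\,s(h_1).$$
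The first equality uses (1) and the second uses (2). The third uses (1) on the set $M[\pi h_1S]=g\,s(h_1)(M[S])$.

Now let $u:S\to\mathbb A$ be increasing, and extend it to $h\in H$. Let $w$ be a local isomorphism whose domain contains $uS$. If $w$ has the factorization $h_2\pi h_1$, then $wu$ has the factorization $h_2\pi(h_1h)$. Therefore
$$\eta_{wu}=\eta_w\,s(h)\quad\text{on }M[S].\tag{5}$$

*Step 4: normalization.* Apply (5) with $u$ an inclusion and $h=1$. It shows that the permutations $\eta_{\mathrm{id}_S}$ of the sets $M[S]$ extend one another. Their union $\kappa$ is a permutation of $M$ that agrees with an automorphism on every finite set. So $\kappa$ is an automorphism, and it preserves every $M[S]$.

Put $\theta_w=\kappa^{-1}\eta_w$. This is a bijection $M[S]\to M[wS]$ and the restriction of an automorphism, which is the first assertion.

For $u$ and $h$ as in Step 3, equation (5) with $w=\mathrm{id}_{uS}$ gives $\eta_u=\kappa\,s(h)$ on $M[S]$. Hence $\theta_u=s(h)$ on $M[S]$. For general $w$, equation (5) now reads $\theta_{wu}=\theta_w\theta_u$, which is the second assertion. ∎

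**Proof of Theorem 4.4.** As a set with an action of $\mathrm{Aut}(\mathbb A)$, the set $N$ is a finite disjoint union of orbits of $d$-tuples. Each $R^N$ is invariant by (Sym). Since $\mathbb A$ is $\omega$-categorical, $N$ with all these relations is interpretable in $\mathbb A$.

Let $y\in M$. By (N2), $y\in M[S]$ for some $S$ of size $d$. There is an increasing local isomorphism $u$ from some $S_j$ onto $S$. Set $\iota(y)=(u,\theta_u^{-1}y)$. Then $\iota(y)$ is increasing and $\rho\iota(y)=y$. The rule (Sym) with $\pi=1$ gives $\iota(R)\subseteq R^N$.

Conversely, consider a tuple in $R^N$. It has the form $((\pi u_i,x_i))_{i\le r}$, where every $u_i$ is increasing and $(\theta_{u_i}x_i)_{i\le r}\in R$. Let $w$ be the restriction of $\pi$ to the union of the images of the $u_i$. By Lemma 4.3(2),
$$\rho(\pi u_i,x_i)=\theta_{wu_i}(x_i)=\theta_w(\theta_{u_i}x_i)\qquad\text{for all }i\le r.$$
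The single map $\theta_w$ extends to an automorphism of $M$, and $R$ is invariant. So the image of the tuple under $\rho$ lies in $R$. ∎

**Proof of Corollary 4.5.** Let $q:M\to B$ be a finite cover, where $B$ has a $d$-dimensional interpretation in $\mathbb A$. Let $B[S]$ be the finite set of elements represented by tuples in $S^d$, and put $M[S]=q^{-1}(B[S])$. These sets are finite and satisfy (N1) and (N2).

Each $\pi\in\mathrm{Aut}(\mathbb A)$ induces an automorphism $\alpha$ of $B$ with $\alpha(B[S])=B[\pi S]$. Any $g\in\mathrm{Aut}(M)$ with $\alpha q=qg$ is a lift of $\pi$. So (N3) holds, and Theorem 4.4 applies. ∎

### A.2 Proofs from Section 5

Throughout, $M$ is disintegrated. We use *exchange*: if $y$ lies in a strongly minimal $P$-definable set and $x\in\mathrm{acl}(Py)\setminus\mathrm{acl}(P)$, then $y\in\mathrm{acl}(Px)$. We first prove two standard facts about indiscernible sets.

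**Lemma A.1.** *Let $D$ be definable and indiscernible over $C$, and let $P\supseteq C$ be finite. Then $D\setminus\mathrm{acl}(P)$ is indiscernible over $P$. In particular, $D$ is strongly minimal, and if $z,z'\in D\setminus\mathrm{acl}(P)$ and $z'\in\mathrm{acl}(Pz)$, then $z'=z$.*

*Proof.* Let $R\subseteq D^n$ be a $G_P$-orbit. By stability, $R$ is definable with parameters from $C\cup D$. By indiscernibility, there is a finite $Z\subseteq D$ such that $R$ is invariant under all permutations of $D$ fixing $Z$ pointwise.

There is a least such $Z$, because the pointwise stabilizers of two finite sets in $\mathrm{Sym}(D)$ generate that of their intersection. The group $G_P$ preserves $D$ and $R$, so it preserves this least set. Hence $Z\subseteq\mathrm{acl}(P)$, and the assertions follow. ∎

**Lemma A.2.** *Let $P$ be finite and $n\ge1$. Suppose that each of $z,y_1,\dots,y_n$ lies in a set that is definable and indiscernible over a subset of $P$. If $z\in\mathrm{acl}(Py_1\dots y_n)$, then $z\in\mathrm{acl}(Py_i)$ for some $i$.*

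*Proof.* By induction on $n$, absorbing $y_3,\dots,y_n$ into $P$, it suffices to treat two elements $a,b$. Suppose that $z\in\mathrm{acl}(Pab)$ lies in neither $\mathrm{acl}(Pa)$ nor $\mathrm{acl}(Pb)$. Then $a\notin\mathrm{acl}(Pb)$ and $b\notin\mathrm{acl}(Pa)$. Exchange gives $a\in\mathrm{acl}(Pbz)$ and $b\in\mathrm{acl}(Paz)$.

Choose $g\in G_{Pa}$ with $b'=gb\notin\mathrm{acl}(Pab)$, and put $z'=gz$. By exchange, $a\notin\mathrm{acl}(Pbb')$. Since $a$ lies in both $\mathrm{acl}(Pbz)$ and $\mathrm{acl}(Pb'z')$, neither $z$ nor $z'$ lies in $\mathrm{acl}(Pbb')$. On the other hand,
$$z'\in\mathrm{acl}(Pab')\subseteq\mathrm{acl}(Pbb'z).$$
Lemma A.1 gives $z'=z$. Hence $b'\in\mathrm{acl}(Paz')=\mathrm{acl}(Paz)\subseteq\mathrm{acl}(Pab)$, a contradiction. ∎

**Proof of Lemma 5.1.** Suppose that the $G$-invariant, algebraically closed set $K=K_{i-1}$ has been constructed, and that some $a\in M$ lies outside it. Let $r(a/K)$ be the least value of $\mathrm{RM}(a/C)$ over finite $C\subseteq K$, and fix a $C$ attaining it.

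*An indiscernible set.* By Fact 3.1, some $b\in\mathrm{acl}(Ca)$ has rank 1 over $C$. Then $a$ forks with $b$ over $C$, so
$$\mathrm{RM}(a/Cb)<\mathrm{RM}(a/C).\tag{6}$$
The choice of $C$ implies that $b\notin K$.

Enlarge $C$ within $\mathrm{acl}(C)$ so that $\mathrm{tp}(b/C)$ is stationary. Its set of realizations is then strongly minimal. Factor this set by interalgebraicity over $C$, and replace $b$ by its class. This preserves (6) and $b\notin K$.

The quotient $D$ is strictly minimal, so it is indiscernible over $C$. It is disjoint from $K$, because $K$ is invariant and all elements of $D$ are conjugate to $b$. Enumerate $C$ as a tuple $c_0$. For a conjugate $c=gc_0$, write $D_c=gD$.

*The fibres.* On the set of pairs $(c,z)$ with $z\in D_c$, define
$$(c,z)\sim(c',z')\iff\mathrm{acl}(Kz)=\mathrm{acl}(Kz').$$
This equivalence relation is invariant, hence definable. Its quotient $X$ is one $G$-orbit in $M^{eq}$. Let $F_c\subseteq X$ be the image of $D_c$ under $z\mapsto[c,z]$.

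By Lemma A.1, distinct elements of $D_c$ are not interalgebraic over $K$. So $z\mapsto[c,z]$ is a $c$-definable bijection $D_c\to F_c$. In particular, $F_c$ is indiscernible over $c$ and disjoint from $K$. Moreover, distinct elements of $X$ are not interalgebraic over $K$, by the definition of $\sim$.

Suppose that $F_c$ meets $F_{c'}$. By Lemma A.1, both sets are orbits of $G_{cc'}$, so they are equal. Thus the sets $F_c$ partition $X$, and we take them as the fibres. The canonical parameter of $F_c$ is definable from $c$, so it lies in $K$. This proves (1) for $X_i=X$.

*Independence.* Let $F$ be a fibre and let $Z\subseteq X\setminus F$ be finite. Let $P\subseteq K$ be finite and contain a tuple $c$ for $F$ and for each fibre meeting $Z$. We claim that $F\cap\mathrm{acl}(PZ)=\varnothing$.

Suppose that $x$ lies in this intersection. Since $x\notin\mathrm{acl}(P)$, Lemma A.2 gives $x\in\mathrm{acl}(Px')$ for some $x'\in Z$. By exchange, $x$ and $x'$ are interalgebraic over $K$. Hence $x=x'$, a contradiction.

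By Lemma A.1, $F$ is therefore indiscernible over $PZ$. Given two tuples as in (2), we can turn the first into the second one fibre at a time, fixing $P$ and the entries in all other fibres. This proves (2).

*Termination.* The element $b$ is definable from $c_0$ and $[c_0,b]\in X_i$. By (6), $r(a/K_i)<r(a/K_{i-1})$. The ordinal $r(\cdot/K_i)$ is constant on each of the finitely many $G$-orbits of $M$, and it never increases with $i$. So the construction stops, and then (3) holds. ∎

**Proof of Theorem 5.2.** Take the levels of Lemma 5.1, and identify each fibre with its canonical parameter. For every fibre $F$, choose a bijection $\beta_F:\mathbb N\to F$. For finite $S\subseteq\mathbb N$, define $E_0[S]=K_0$ and
$$E_i[S]=\mathrm{acl}\Big(E_{i-1}[S]\cup\{\beta_F(t): F\in E_{i-1}[S]\text{ is a fibre of }X_i,\ t\in S\}\Big).$$
Put $M[S]=M\cap E_m[S]$.

The fibres of $X_i$ lie in one sort. By induction, each $E_i[S]$ is therefore the algebraic closure of a finite set. So $M[S]$ is finite, and (N1) is clear.

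*Condition (N2).* We show by induction on $i$ that every $G$-orbit $O\subseteq K_i$ has a bound $d_O$ such that each element of $O$ lies in some $E_i[S]$ with $|S|\le d_O$. For $i=0$, take $d_O=0$.

For $i>0$, one element of $O$ is algebraic over a finite tuple from $K_{i-1}\cup X_i$. By invariance, every element of $O$ is algebraic over a conjugate of that tuple. The entries in $K_{i-1}$ need boundedly many atoms by induction. An entry $\beta_F(t)$ needs the atom $t$ together with the atoms needed for $F\in K_{i-1}$. Adding these bounds gives $d_O$.

Since $M\subseteq K_m$ has finitely many orbits, (N2) follows from this and (N1).

*Condition (N3).* Let $\pi$ be a permutation of $\mathbb N$. We construct an elementary permutation $\sigma$ of $K_m$, starting from the identity on $K_0$. Suppose that $\sigma$ is an elementary permutation of $K_{i-1}$. It permutes the fibres of $X_i$, so we can extend it to a permutation of $K_{i-1}\cup X_i$ by
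$$\sigma(\beta_F(t))=\beta_{\sigma F}(\pi t).\tag{7}$$

To see that the extension is elementary, take a finite tuple $\bar k$ from $K_{i-1}$ and a tuple $\bar x$ of distinct elements of $X_i$. Choose $g\in G$ agreeing with $\sigma$ on $\bar k$ and on the fibres of the entries of $\bar x$. The tuples $\bar x$ and $g^{-1}\sigma\bar x$ lie coordinatewise in the same fibres. By Lemma 5.1(2), they are conjugate over $\bar k$. Thus $(\bar k,\bar x)$ and $(\sigma\bar k,\sigma\bar x)$ have the same type.

An elementary permutation of a set extends to an elementary permutation of its algebraic closure. So $\sigma$ extends to $K_i$.

At the last level, $\sigma$ restricts to an automorphism of $M$. By (7) and induction on $i$, it maps $E_i[S]$ onto $E_i[\pi S]$. Its restriction to $M$ is therefore a lift of $\pi$. ∎

### A.3 Proofs from Section 6

**Proof of Theorem 6.1.** The implication (1)⇒(2) was shown after Fact 3.1, and (2)⇒(3) is Theorem 5.2.

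For (3)⇒(4), the structures $M$ and $M^*$ have the same automorphisms, so they have the same neighbourhood systems. The pure set is order-Ramsey, so Theorem 4.4 applies to $M^*$.

For (4)⇒(5), suppose that $M^*$ is a retract of $N$. Then $M^*$ is a model-complete core homomorphically equivalent to $N$, so it is the model-complete core of $N$. It is interdefinable with $M$.

Finally, (5)⇒(1) is the result of [5] that the model-complete core of a structure interpretable in $(\mathbb N;=)$ is an $\omega$-stable reduct of a finitely homogeneous structure. ∎

**Proof of Corollary 6.2.** Two $\omega$-categorical structures with the same finite signature have the same CSP exactly when they are homomorphically equivalent. This happens exactly when their model-complete cores are isomorphic [2].

If $\mathrm{CSP}(B)=\mathrm{CSP}(N)$ with $N$ interpretable in equality, then the core of $B$ is in Lachlan's class by Theorem 6.1.

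Conversely, suppose that the core of $B$ is in Lachlan's class. By Theorems 5.2 and 4.4, it is a retract of a structure $N$ with the same signature that is interpretable in equality. Hence $\mathrm{CSP}(B)=\mathrm{CSP}(N)$. ∎
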